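\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Maximum Deviation in Randomized Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
If $n$ processors even out their loads by repeated local averaging, and
every fractional transfer is rounded at random, how far can a load end up
from where exact averaging would have put it? Since 2012 the best general
bound has been of order $\sqrt{\log n}$. We prove that the worst case has
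order $(\log n)^{1/3}$, both for arbitrary sequences of matchings and for
diffusion on networks of bounded degree. We also show that for diffusion the
error need not fade. On a certain $7$-regular network, a perfectly balanced
load develops an imbalance of order $(\log n)^{1/3}$ and keeps it.
\end{abstract}

\section{Introduction}\label{sec:intro}

One of the oldest ways to share work among the processors of a network is
to let neighbors average their loads, round after round (see, e.g.,
\cite{C89}). In the \emph{matching} model each processor averages with at
most one partner per round. In the \emph{diffusion} model it trades with all
its neighbors at once. If load can be divided arbitrarily, both processes
are linear and are well described by the theory of Markov chains.

Work, however, comes in indivisible tokens. Transfers must be rounded, and
the rounding errors accumulate. Rabani, Sinclair and Wanka \cite{RSW98}
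began the systematic study of the \emph{deviation} between the rounded
process and the exact one. If the direction of rounding is left to an
adversary, the deviation on a cycle can be proportional to its length. The
natural remedy, analyzed in \cite{FS09,FGS12}, is to round every transfer up
or down at random, without bias.

\subsection{How far can the tokens stray?}

Sauerwald and Sun \cite[Theorem 3.6]{SS12} proved that with random rounding
the deviation in any given round is $O(\sqrt{\log n})$, with high
probability, for every sequence of matchings on $n$ nodes. For diffusion on
graphs of maximum degree $\Delta$ they obtained $O(\sqrt{\Delta\log n})$.
Smaller bounds are known for special networks, such as expanders, but the
square root has remained the general estimate, and it reappears in later
work such as \cite{BHHKR23}.

Sauerwald and Sun compared their bound with a lower bound of Friedrich,
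Gairing and Sauerwald \cite[Theorem 6.3]{FGS12}, which has order
$(\log n)^{1/(4d)}$ on the $d$-dimensional torus. This puts the worst-case
exponent between $1/4$ and $1/2$. It is tempting to back $1/2$, since the
deviation at a node is a sum of many small errors whose total variance is
bounded, and the largest of $n$ Gaussians has order $\sqrt{\log n}$.

\subsection{Does the error go away?}

In the matching model it does. The \emph{discrepancy}, that is, the
difference between the largest and the smallest load, falls to a constant in
about the time that the spectral gap predicts for exact averaging. This was
shown for regular networks in \cite{SS12}, and Berenbrink et
al.~\cite{BEFHKKS25} reached the constant $3$ on general networks.

For diffusion with random rounding no such theorem is known. The general
guarantee on the final discrepancy has been the deviation bound itself. To
our knowledge it has been open whether, on networks of bounded degree, the
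discrepancy eventually becomes independent of~$n$.

\subsection{Our results}

We answer both questions. For every sequence of matchings the deviation is
at most $6(\ln n)^{1/3}+8$ with high probability, and this order is attained
on a cycle. On the $d$-dimensional torus with its standard schedule, the
exponent is exactly $1/(d+2)$. For diffusion on networks of bounded degree,
the deviation and the final discrepancy are $O((\log n)^{1/3})$. This too is
best possible, \emph{however long the process is run}.

The upper bound rests on the idea with which Paterson, Peres, Thorup,
Winkler and Zwick \cite{PPTWZ} showed that $n$ blocks cannot overhang a
table by more than order $n^{1/3}$. They recast their problem as one of
moving masses along a line, and played the \emph{spread} of the masses
against their \emph{second moment}. We apply the same two quantities to the
weights with which past rounding errors enter the present load. The spread
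limits the sum of these weights, and the second moment limits the sum of
their squares. Together they give a tail of $e^{-ck^3}$ in place of
$e^{-ck^2}$.

Florescu, Peres and R\'acz \cite{FPR18} carried the overhang argument over
to controlled diffusion on $\mathbb Z^d$, where the exponent $d+2$ also
appears. Square roots have recently been replaced by cube roots in online
carpooling, by Bansal, Prabhu, Singla and Sundaram \cite{BPSS26} and by Lei
\cite{L26}. That problem is different, since there one token crosses every
requested edge in a direction that the algorithm chooses, but the methods
may well be related. In particular, \cite{BPSS26} also combines a quadratic
potential with sums of the largest coordinates.

\subsection{Contents}

Section~\ref{sec:model} defines the processes and states the results
precisely. Section~\ref{sec:pyr} describes loads that force a large
deviation. Section~\ref{sec:mass} sets up a mass movement problem and reduces
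the upper bound to it, and Section~\ref{sec:bounds} solves that problem.
Section~\ref{sec:diff} shows that diffusion need never settle.
Section~\ref{sec:concl} lists some extensions and the questions that remain.

\section{The Model}\label{sec:model}

There are $n$ nodes. We write $\one_a$ for the indicator vector of a node
$a$, and $\one_U$ for that of a set $U$. An event holds \emph{with high
probability} if its probability tends to $1$ as $n\to\infty$. The rate of
convergence in our theorems does not depend on the round or on the initial
load.

\subsection{Schedules}

\begin{definition}[Schedules]
A \emph{$q$-averaging matrix} is a symmetric stochastic matrix $P$ such that
$P(a,a)P(a,b)\ge1/q$ whenever $a\ne b$ and $P(a,b)>0$. These pairs $\{a,b\}$
are its \emph{edges}, and they form the set $E(P)$. A \emph{$q$-schedule} is
a fixed sequence $P_1,P_2,\dots$ of $q$-averaging matrices.
\end{definition}

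A matching gives a $4$-averaging matrix: put $P(a,a)=P(a,b)=\frac12$ for
matched pairs, and $P(a,a)=1$ for unmatched nodes. \emph{Diffusion with
weight $1/D$}, on a graph of maximum degree $\Delta<D$, puts $P(a,b)=1/D$ on
every edge in every round. It is a $q$-schedule with $q=D^2/(D-\Delta)$. The
usual choices are $D=\Delta+1$ and $D=2\Delta$.

\subsection{Rounding, deviation and discrepancy}

Let $X_0$ be an integer vector of loads. The \emph{exact} process is
$\xi_0=X_0$, $\xi_t=P_t\xi_{t-1}$. In round $t$ of the \emph{rounded}
process, each edge $e=\{a,b\}$ of $P_t$ computes the transfer
$$P_t(a,b)\,\bigl(X_{t-1}(a)-X_{t-1}(b)\bigr)$$
from $a$ to $b$. It rounds this number to its floor or its ceiling, without
bias and independently of the other edges, and moves that many tokens. For a
matched pair this means splitting the tokens evenly and tossing a fair coin
for the odd one. Under diffusion a load may become negative. We allow this,
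since adding a constant to all loads changes no transfer.

Give each edge an arbitrary orientation from $a$ to $b$, and let
$\eps_{t,e}$ be the rounded transfer minus the unrounded one. Then
\begin{equation}\label{eq:step}
X_t\;=\;P_tX_{t-1}+\sum_{e=\{a,b\}\in E(P_t)}\eps_{t,e}\,(\one_b-\one_a).
\end{equation}
Given the earlier rounds, the errors of round $t$ are independent and have
mean $0$, and each lies in an interval of length~$1$. In particular
$|\eps_{t,e}|\le1$, and its conditional variance is at most $\frac14$.

The \emph{deviation} in round $t$ is $\max_u|X_t(u)-\xi_t(u)|$. The
\emph{discrepancy} of a load $x$ is $\disc(x)=\max_u x(u)-\min_u x(u)$.

\begin{definition}[Influence]\label{D-infl}
The \emph{influence profiles} of node $u$ in round $t$ are
$$\theta_0=\one_u,\qquad \theta_{j+1}=P_{t-j}\,\theta_j\quad(0\le j<t).$$
\end{definition}

These are probability vectors. Since the matrices are symmetric,
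$\xi_t(u)=\ip{\theta_t}{X_0}$.

\subsection{The deviation problem}

We want to know how large the deviation can be made by a choice of schedule
and initial load. Our upper bound is the following.

\begin{theorem}\label{T-main}
For every $q$-schedule, initial load, round $t$, node $u$ and integer
$m\ge1$,
$$\Pr\bigl[\,|X_t(u)-\xi_t(u)|\ge2qm\,\bigr]\;\le\;2e^{-2qm^3}.$$
Consequently, with probability at least $1-2/n$, the deviation in round $t$
is at most $2q^{2/3}(\ln n)^{1/3}+2q$.
\end{theorem}

For matchings this is less than $6(\ln n)^{1/3}+8$. For diffusion with
$D=2\Delta$ it is $O(\Delta^{2/3}(\log n)^{1/3}+\Delta)$, which improves on
$O(\sqrt{\Delta\log n})$ whenever $\Delta=o(\log n)$.

Consider next the torus $\mathbb Z_\ell^d$, with $\ell$ even and $n=\ell^d$.
The edges parallel to each axis split, by the parity of that coordinate,
into two perfect matchings. The \emph{standard schedule} runs through these
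$2d$ matchings in a fixed cyclic order.

\begin{theorem}\label{T-torus}
Fix $d\ge1$, and use the standard schedule on the $d$-dimensional torus. For
every initial load and every round, the deviation is
$O((\log n)^{1/(d+2)})$ with high probability. For some initial load and
some round, it is $\Omega((\log n)^{1/(d+2)})$ with high probability.
\end{theorem}

The case $d=1$ shows that Theorem~\ref{T-main} has the right order for
matchings.

For diffusion on a connected graph, let $\lambda<1$ be the largest absolute
value of a nontrivial eigenvalue of $P$, and let $K=\disc(X_0)\ge1$. Every
coordinate of $\xi_t$ is within $\lambda^tK\sqrt n$ of the average load.
Hence Theorem~\ref{T-main} gives:

\begin{corollary}\label{C-disc}
Fix $\Delta<D$. For diffusion with weight $1/D$ on a connected graph of
maximum degree $\Delta$, and any $t\ge\ln(2Kn)/(1-\lambda)$, we have
$\disc(X_t)=O((\log n)^{1/3})$ with high probability.
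\end{corollary}

Waiting longer does not help. Let $G_N$ be the Cartesian product of a cycle
of length $N$ and the complete graph $K_6$. It is connected,
vertex-transitive and $7$-regular, and it has $n=6N$ nodes.

\begin{theorem}\label{T-diff}
For each integer $D\ge8$ there is a constant $c>0$ with the following
property. Run diffusion with weight $1/D$ on $G_N$, starting with one token
on each node of three of the six cycles and none elsewhere. Then, for every
$t\ge\ln n$, with high probability $\disc(X_t)\ge c(\ln n)^{1/3}$.
\end{theorem}

\section{The pyramid construction}\label{sec:pyr}

We first prove the lower bound in Theorem~\ref{T-torus}. The idea of holding
up a pyramid of tokens by a run of unlucky roundings comes from
\cite{FGS12}. A pyramid of height $r$ has about $r^d$ nodes, and exact
averaging wears it down in about $r^2$ rounds. We show that about $r^{d+2}$
coin tosses suffice to keep it standing, whatever happens around it.

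\begin{lemma}\label{L-torus}
Under the standard schedule, for $j<\ell/2$, let
$\beta_j=\sqrt{2d/(j+1)}$. Then $\max_a\theta_j(a)\le\beta_j^{\,d}$, and the
sum of $|\theta_j(a)-\theta_j(b)|$ over the edges parallel to any one axis
is at most $2\beta_j$.
\end{lemma}

\begin{proof}
Each matching acts on one coordinate, so $\theta_j$ is a product of $d$
one-dimensional probability vectors. Each factor has undergone
$k\ge2\lfloor j/2d\rfloor$ alternating rounds, and so $k+1\ge(j+1)/2d$. For
$k\ge1$ the nonzero values of the factor, in order, are
$2^{-k}\binom{k-1}{i}$ for $0\le i<k$, each taken twice. For every $k\ge0$
the factor is therefore unimodal, with maximum at most
$1/\sqrt{k+1}\le\beta_j$ and total variation at most $2\beta_j$. Both
assertions follow.
\end{proof}

Let $r=\lfloor\kappa(\ln n)^{1/(d+2)}\rfloor$, where $\kappa>0$ is small,
and let $t=32dr^2$. Greedily choose at least $n/(2t+4r+1)^d$ \emph{centers}
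whose pairwise distances exceed $t+2r$. Around each center $u$ place the
pyramid $f_u(a)=\max\{r-\dist(a,u),0\}$. Put no other tokens on the torus.

The profile $\theta_t$ of a center $u$ is supported within distance $t$ of
$u$, so it meets only one pyramid. That pyramid has at most $r(2r)^d$
tokens. By Lemma~\ref{L-torus},
$$\xi_t(u)\;\le\;r(2r)^d(4r)^{-d}\;\le\;r/2.$$

Let every matched pair toss its coin, whether or not there is an odd token.
Call $u$ \emph{lucky} if, in each of the first $t$ rounds, every matched pair
within distance $r$ of $u$ tosses in favor of the endpoint nearer to $u$. We
claim that then $X_s\ge f_u$ for all $s\le t$. Loads never become negative,
so we need only consider a matched pair $\{a,b\}$ with
$f_u(a)=f_u(b)+1$. By induction it holds at least $2f_u(a)-1$ tokens. After
the round, $a$ has at least $f_u(a)$ of them and $b$ has at least $f_u(b)$.
This proves the claim. A lucky center thus has $X_t(u)-\xi_t(u)\ge r/2$.

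Different centers are lucky independently, each with probability at least
$2^{-t(2r+1)^d}$. For small $\kappa$ this is at least $n^{-1/2}$. As there
are $n^{1-o(1)}$ centers, one of them is lucky with high probability. \qed

\section{Mass movement problems}\label{sec:mass}

We now leave the tokens aside and look only at the influence profiles.
Picture each node $a$ as a unit mass at the point $\theta(a)$ of the real
line. Multiplying $\theta$ by an averaging matrix draws the masses together
and preserves their center of mass. The moves of \cite{PPTWZ} push masses
apart, so our process resembles theirs run backwards.

\subsection{Profiles and gaps}

\begin{definition}[Gaps]
A \emph{profile} is a probability vector $\theta$ on the nodes. The
\emph{gap} $\gamma(e)$ of an edge $e=\{a,b\}$ is the length of the interval
with endpoints $\theta(a)$ and $\theta(b)$. Given an integer $m\ge1$, the
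\emph{upper gap} $\gamma^+(e)$ is the length of the part of this interval
above $1/m$, and the \emph{lower gap} is
$\gamma^-(e)=\gamma(e)-\gamma^+(e)$.
\end{definition}

For a sequence of profiles $\theta_j$ we write $\gamma_j$, $\gamma_j^+$ and
$\gamma_j^-$. Our main technical result says that upper gaps have a small
sum and lower gaps have a small sum of squares, however long the sequence.

\begin{theorem}\label{T-mass}
Let $\theta_0$ be a profile, and let $\theta_{j+1}=Q_j\theta_j$, where the
$Q_j$ are $q$-averaging matrices. For every integer $m\ge1$,
$$\sum_j\sum_{e\in E(Q_j)}\gamma_j^+(e)\;\le\;qm
\qquad\text{and}\qquad
\sum_j\sum_{e\in E(Q_j)}\gamma_j^-(e)^2\;\le\;\frac qm.$$
\end{theorem}

\subsection{Spread and second moment}

The spread of all $n$ masses may be of order $n$, which is too large for our
purpose. But fewer than $m$ masses lie above $1/m$. We therefore keep the
spread of the top $m$ masses only, and use the second moment only below
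$1/m$.

\begin{definition}[Truncated spread]
Let $\theta_{(1)}\ge\theta_{(2)}\ge\cdots$ be the entries of a profile
$\theta$, followed by zeros. Its \emph{truncated spread} is
$$S_m[\theta]\;=\;\sum_{i=1}^m(m+1-i)\,\theta_{(i)}
\;=\;\frac12\sum_{i<k\le m}|\theta_{(i)}-\theta_{(k)}|
+\frac{m+1}2\sum_{i\le m}\theta_{(i)}.$$
\end{definition}

\begin{definition}[Truncated second moment]
Let $\varphi(x)=x^2$ for $x\le1/m$, and let $\varphi(x)=2x/m-1/m^2$ for
$x\ge1/m$. The \emph{truncated second moment} of $\theta$ is
$M_m[\theta]=\sum_a\varphi(\theta(a))$.
\end{definition}

Every profile satisfies $0\le S_m[\theta]\le m$ and
$0\le M_m[\theta]\le2/m$. Note also that $M_1[\theta]=\|\theta\|_2^2$.

In the next two lemmas $P$ is a $q$-averaging matrix, and the gaps are those
of the profile~$\theta$. The proofs are postponed to
Section~\ref{SS-proofs}.

\begin{lemma}\label{L-spread}
$\displaystyle S_m[\theta]-S_m[P\theta]\;\ge\;
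\frac1q\sum_{e\in E(P)}\gamma^+(e)$.
\end{lemma}

\begin{lemma}\label{L-moment}
$\displaystyle M_m[\theta]-M_m[P\theta]\;\ge\;
\frac2q\sum_{e\in E(P)}\gamma^-(e)^2$.
\end{lemma}

\subsection{From deviation to mass movement}

The link between the two problems is a standard identity, which goes back to
\cite{RSW98}.

\begin{lemma}\label{L-error}
For the influence profiles of node $u$ in round $t$,
$$X_t(u)-\xi_t(u)\;=\;\sum_{j=0}^{t-1}\ \sum_{e=\{a,b\}\in E(P_{t-j})}
\eps_{t-j,e}\,\bigl(\theta_j(b)-\theta_j(a)\bigr).$$
\end{lemma}

\begin{proof}
By \eqref{eq:step} and the symmetry of $P_{t-j}$, the inner sum equals
$\ip{\theta_j}{X_{t-j}}-\ip{\theta_{j+1}}{X_{t-j-1}}$. Now sum over $j$.
\end{proof}

We use the Azuma--Hoeffding inequality in the following form. Suppose that
the $i$-th increment of a martingale starting at $0$ lies, given the past,
in an interval of a fixed length $l_i$. Then the final value has absolute
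value at least $y$ with probability at most $2\exp(-2y^2/\sum l_i^2)$.

\begin{proof}[Proof of Theorem~\ref{T-main} from Theorem~\ref{T-mass}]
Each coefficient in Lemma~\ref{L-error} is a fixed number of the form
$\pm(\gamma_j^+(e)+\gamma_j^-(e))$. Split the sum accordingly. The part with
upper gaps has absolute value at most $qm$, whatever the errors are. The
part with lower gaps, taken in order of time, is a martingale with
$\sum l_i^2\le q/m$. It reaches $qm$ in absolute value with probability at
most $2\exp(-2qm^3)$. For the last assertion, take
$m=\lceil(q^{-1}\ln n)^{1/3}\rceil$ and sum over the nodes.
\end{proof}

Splitting a random sum into a part bounded in $\ell_1$ and a part bounded in
$\ell_2$ is classical \cite{MS90}. What the overhang argument supplies is a
good split for every schedule.

\section{Bounds on mass movement problems}\label{sec:bounds}

\subsection{Proofs of Theorems~\ref{T-mass} and~\ref{T-torus}}

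Apply Lemmas~\ref{L-spread} and~\ref{L-moment} to each step, and sum over
$j$. The left-hand sides telescope to at most $m$ and $2/m$, respectively.
This proves Theorem~\ref{T-mass}. Taking $m=1$ in Lemma~\ref{L-moment} and
summing from step $J$ gives the familiar estimate (compare \cite{SS12})
\begin{equation}\label{eq:tail}
\sum_{j\ge J}\sum_{e\in E(Q_j)}\gamma_j(e)^2\;\le\;\frac q2\,\|\theta_J\|_2^2
\;\le\;\frac q2\,\max_a\theta_J(a).
\end{equation}

To finish the proof of Theorem~\ref{T-torus}, let
$m=\lceil C(\ln n)^{1/(d+2)}\rceil$, and split the sum in
Lemma~\ref{L-error} at $j=m^2$. By Lemma~\ref{L-torus}, the terms with
$j<m^2$ contribute at most $\sum_{j<m^2}2\beta_j\le4\sqrt{2d}\,m$. By
\eqref{eq:tail} and the same lemma, the remaining terms, if any, have
$\sum l_i^2\le2(2d)^{d/2}m^{-d}$. They contribute $m$ or more with
probability at most $2\exp(-m^{d+2}/(2d)^{d/2})$. For large $C$ this is at
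most $2/n^2$, and we sum over the nodes. \qed

\subsection{Proofs of the spread and second moment inequalities}
\label{SS-proofs}

The first proof works one level set at a time, in the manner of Lov\'asz and
Simonovits \cite{LS90}.

\begin{proof}[Proof of Lemma~\ref{L-spread}]
Number the nodes $1,\dots,n$ so that $P\theta$ is nonincreasing. Put
$w_a=\max\{m+1-a,0\}$ and $W(k)=w_1+\dots+w_k$. For $z\ge0$ let
$U_z=\{a:\theta(a)>z\}$. Since $\theta=\int_0^\infty\one_{U_z}\,dz$, we have
\begin{equation}\label{eq:layers}
S_m[\theta]-S_m[P\theta]\;=\;\int_0^\infty
\Bigl(W(|U_z|)-\ip{w}{P\one_{U_z}}\Bigr)\,dz.
\end{equation}

Fix a set $U$ of size $k\ge1$, and let $g=P\one_U$. The entries of $g$ lie
in $[0,1]$ and sum to $k$. Hence, for every real number $y$,
$$W(k)-\ip wg\;=\;\sum_{a\le k}(w_a-y)(1-g_a)+\sum_{a>k}(y-w_a)\,g_a.$$
Taking $y=w_k$ shows that this is nonnegative. If $k\le m$, take instead
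$y=w_k-\frac12$. All the coefficients $w_a-y$ and $y-w_a$ above are then at
least $\frac12$, so
$$W(k)-\ip wg\;\ge\;\frac12\sum_a g_a(1-g_a).$$

Let $\partial U$ be the set of edges of $P$ with exactly one endpoint in
$U$. For each node $a$, one of the numbers $g_a$ and $1-g_a$ is at least
$P(a,a)$. The other is the sum of $P(a,b)$ over the edges
$\{a,b\}\in\partial U$. Thus $g_a(1-g_a)$ is at least $1/q$ times the number
of these edges, and $W(k)-\ip wg\ge|\partial U|/q$.

For $z\ge1/m$ we have $|U_z|<m$. So the integral in \eqref{eq:layers} is at
least
$$\frac1q\int_{1/m}^\infty|\partial U_z|\,dz
\;=\;\frac1q\sum_{e\in E(P)}\gamma^+(e).\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L-moment}]
Write $\bar x=\min\{x,1/m\}$, so that $\varphi'(x)=2\bar x$. For all $y$ and
$z$,
$$\varphi(y)-\varphi(z)-\varphi'(z)(y-z)\;=\;\int_z^y2(\bar s-\bar z)\,ds
\;\ge\;(\bar y-\bar z)^2,$$
as we see by discarding the part of the range of integration above $1/m$.
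Fix a node $a$, put $z=(P\theta)(a)$ and $y=\theta(b)$, and average over $b$
with weights $P(a,b)$. The linear term vanishes. Writing
$\psi(b)=\min\{\theta(b),1/m\}$, we obtain
\begin{align*}
\sum_bP(a,b)\,\varphi(\theta(b))-\varphi\bigl((P\theta)(a)\bigr)
&\;\ge\;\sum_bP(a,b)\,(\psi(b)-\bar z)^2\\
&\;\ge\;\sum_{b<b'}P(a,b)P(a,b')\,(\psi(b)-\psi(b'))^2\\
&\;\ge\;\frac1q\sum_{e\in E(P),\,e\ni a}\gamma^-(e)^2.
\end{align*}
The middle expression is the variance of $\psi$ under the weights
$P(a,\cdot)$, and in the last step we kept only the pairs that contain $a$.
Now sum over $a$. The columns of $P$ sum to $1$, and each edge is counted
twice.
\end{proof}

\section{Diffusion never settles}\label{sec:diff}

We turn to Theorem~\ref{T-diff}. There is no pyramid in the initial load, so
the rounding errors must build one. The obstacle is that an edge makes no
error when its transfer happens to be an integer. We shall use the roundings
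inside the cliques to prevent this along a stretch of one cycle.

Throughout this section $P$ is the diffusion matrix of $G_N$, and
$\theta_j=P^j\one_u$. Constants may depend on $D$, and $n$ is large. Put
$$r=\lfloor\kappa(\ln n)^{1/3}\rfloor,\quad\text{where }
1800\,\kappa^3\ln D=\tfrac12,\qquad R=100r,\qquad \rho=1-6/D.$$
A \emph{clique edge} is an edge inside one of the copies of $K_6$. A
\emph{spine} at $u$ is a path $u=h_0,h_1,\dots,h_R$ along the cycle through
$u$, in either direction.

\subsection{The influence profiles}

\begin{lemma}\label{L-kernel}\
\begin{enumerate}
\item[(i)] For $j\ge1$ we have $\sum_e\gamma_j(e)^2\le D/j$.
\item[(ii)] We have $\sum_{j\ge r}\sum_e\gamma_j(e)^2=O(r^{-1/3})$.
\item[(iii)] Every clique edge satisfies $\gamma_j(e)\le\sqrt2\,\rho^j$.
\item[(iv)] For even $j$ with $2\le j\le2r^2$, the gaps $\gamma_j(e)$ along
a spine at $u$ sum to at least $1/(100r)$.
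\end{enumerate}
\end{lemma}

\begin{proof}
The Laplacian of the cycle has eigenvalues in $[0,4]$, and that of $K_6$ has
eigenvalues $0$ and $6$. So the eigenvalues of $P$ lie in $[-\frac14,1]$. On
the invariant subspace of vectors that sum to zero on every clique, they lie
in $[-\rho,\rho]$. This subspace contains $\one_a-\one_b$ for each clique
edge $\{a,b\}$, which gives (iii). For (i), note that
$$\sum_e\gamma_j(e)^2\;=\;D\,\ip{\theta_j}{(I-P)\theta_j}
\;\le\;D\max_{-1/4\le x\le1}(1-x)x^{2j}\;\le\;D/j.$$

For (ii), take a path of $k=\lceil r^{1/3}\rceil$ nodes starting where
$\theta_r$ is largest. One of its nodes has value at most $1/k$. By (i) and
the Cauchy--Schwarz inequality,
$\max\theta_r\le1/k+\sqrt{kD/r}=O(r^{-1/3})$. Now use \eqref{eq:tail}.

For (iv), view $\theta_{j/2}$ as the law of a random walk after $j/2$ steps.
Its displacement along the cycle has mean $0$ and variance at most $r^2$. By
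Chebyshev's inequality, $\theta_{j/2}$ gives mass at least $\frac34$ to a
set of at most $24r$ nodes. Hence
$$\theta_j(u)\;=\;\|\theta_{j/2}\|_2^2\;\ge\;\frac{9/16}{24r}
\;\ge\;\frac1{50r}.$$
On the other hand, some node of the spine has value at most $1/(100r)$.
\end{proof}

\subsection{Live edges}

\begin{definition}[Live edges]
An edge $\{a,b\}$ is \emph{live} in round $s$ if
$X_{s-1}(a)\not\equiv X_{s-1}(b)\pmod D$.
\end{definition}

An edge that is not live makes no error. A live edge has two possible
roundings. Their errors have opposite signs and absolute value at least
$1/D$, and each occurs with probability at least $1/D$.

Fix $t\ge\ln n$, and put $t_1=t-2r^2-2R$. We first show that live edges
never become scarce.

\begin{lemma}\label{L-seeds}
With high probability, there is a round $\sigma$ with
$t_1-r<\sigma\le t_1$ in which at least $n/r^3$ edges are live.
\end{lemma}

\begin{proof}
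The vector $X_0-\frac12$ is an eigenvector of $P$ with eigenvalue $\rho$.
Thus $|\xi_{t_1}(u)-\frac12|\le\frac14$ for every $u$. Since $X_{t_1}(u)$ is
an integer, $|X_{t_1}(u)-\xi_{t_1}(u)|\ge\frac14$.

Use Lemma~\ref{L-error} to write this difference as $Y_u+Z_u$, where $Z_u$
collects the terms with $j<r$. The errors are uncorrelated, so
Lemma~\ref{L-kernel}(ii) gives $\mathbb E\,Y_u^2=O(r^{-1/3})$. By Markov's
inequality, with probability $1-O(r^{-1/3})$ at least half of the nodes have
$|Y_u|<\frac14$.

Each such node has $Z_u\ne0$. So some edge within distance $r$ of it was
live in one of the last $r$ rounds. An edge is within distance $r$ of only
$O(r)$ nodes. Hence one of these rounds has $\Omega(n/r^2)$ live edges.
\end{proof}

\subsection{Steering}

Next we show that a single live edge can start a pyramid, whatever the
surrounding loads are.

\begin{lemma}\label{L-steer}
Let $t_1-r<\sigma\le t_1$, and let $x$ be any load for which some edge at
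$u$ is live in round $\sigma$ when $X_{\sigma-1}=x$. Then
$$\Pr\Bigl[\,\bigl|X_t(u)-\tfrac12\bigr|\ge\frac r{400D}\ \Big|\
X_{\sigma-1}=x\Bigr]\;\ge\;\frac1{2\sqrt n}.$$
\end{lemma}

\begin{proof}
Choose a spine at $u$ so that the given live edge is either $h_0h_1$ or a
clique edge. Let $E^*$ consist of the $R$ spine edges and the five clique
edges at each of $h_0,\dots,h_{R-1}$. Thus $|E^*|=6R$. Note also that
$t-\sigma+1\le2r^2+2R+r\le3r^2$.

Consider a \emph{steered} process started from $x$. In each of the rounds
$\sigma,\dots,t-r^2$, the edges outside $E^*$ are rounded at random as
usual. A deterministic controller then sees the outcome and rounds the edges
of $E^*$. The last $r^2$ rounds are not controlled. Each choice made by the
controller has probability at least $1/D$ in the true process. So the true
probability of any sequence of roundings is at least
$$D^{-6R\cdot3r^2}\;=\;D^{-1800r^3}\;\ge\;n^{-1/2}$$
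times its steered probability. It suffices to find a controller that
produces the stated event with probability at least $\frac12$.

Call $h_i$ \emph{armed} in a round if at least two of its clique edges are
live in that round.

\begin{claim}\label{C-arm}
The following hold however the other edges are rounded in round $s$.
\begin{enumerate}
\item[(a)] If an edge at $h_i$ is live in round $s$, it can be rounded so
that $h_i$ is armed in round $s+1$.
\item[(b)] If $h_i$ is armed in round $s$, two of its live clique edges can
be rounded so that, in round $s+1$, the node $h_i$ is armed and the edge
$h_ih_{i+1}$ is live.
\end{enumerate}
\end{claim}

\begin{proof}
In (a), we can choose between two consecutive values for $X_s(h_i)$, without
affecting four of the clique neighbors of $h_i$. The load of each of these
four is congruent modulo $D$ to at most one of the two values. So one value
is incongruent to at least two of the four loads.

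In (b), we can choose among three consecutive values for $X_s(h_i)$, without
affecting $h_{i+1}$ or the other three clique neighbors. Two of the values
are incongruent to $X_s(h_{i+1})$. One of those two is congruent to at most
one of the three neighbors' loads.
\end{proof}

For $0\le i<R$, the controller applies (a) at $h_i$ in round $\sigma+2i$. It
uses the given live edge if $i=0$, and the edge $h_{i-1}h_i$ otherwise. In
every later controlled round it applies (b) at $h_i$.

Within a round, it first rounds the edges of $E^*$ that these rules do not
use. It then applies (a), if that is due, and finally applies (b) in order
of decreasing $i$. An application of (b) changes loads only in the clique of
$h_i$, so it spoils none of the earlier choices. By induction, $h_i$ is
armed from round $\sigma+2i+1$ on, and $h_ih_{i+1}$ is live from round
$\sigma+2i+2$ on, until control ends.

Since $\sigma+2R\le t-2r^2$, in each round $t-j$ with $r^2\le j<2r^2$ all
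the spine edges are live, and the rules above use none of them. Call these
the \emph{pumping} rounds. As in Lemma~\ref{L-error},
\begin{equation}\label{eq:steer}
X_t(u)-\tfrac12\;=\;\Bigl((P^{t-\sigma+1}x)(u)-\tfrac12\Bigr)
+\sum_{j=0}^{t-\sigma}\sum_{e=\{a,b\}}
\eps_{t-j,e}\,\bigl(\theta_j(b)-\theta_j(a)\bigr).
\end{equation}
Choose $\omega\in\{-1,1\}$ so that $\omega$ times the first bracket is
nonnegative. In the pumping rounds, the controller rounds each spine edge so
that $\omega$ times its term in \eqref{eq:steer} is at least
$\gamma_j(e)/D$. All its remaining choices are made in some fixed way.

The double sum in \eqref{eq:steer}, multiplied by $\omega$, has four parts.
\begin{itemize}
\item \emph{Spine edges in pumping rounds.} At least $r^2/3$ of these rounds
have $j$ even. By Lemma~\ref{L-kernel}(iv), this part is at least
$r/(300D)$.
\item \emph{Spine edges in earlier controlled rounds.} There are at most
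$2R+r$ such rounds, and they have $j\ge2r^2$. By Lemma~\ref{L-kernel}(i),
each contributes at most $\sqrt{RD/j}=O(r^{-1/2})$ in absolute value. The
total is $O(\sqrt r)$.
\item \emph{Controlled clique edges.} These have $j\ge r^2$. By
Lemma~\ref{L-kernel}(iii), they contribute $O(r^3\rho^{r^2})=o(1)$.
\item \emph{Uncontrolled roundings.} In the steered process these errors
still have mean zero, and are independent within a round, given the earlier
rounds. By \eqref{eq:tail} with $J=0$, this part has second moment at most
$q/8$. With probability at least $\frac12$ its absolute value is at most
$\sqrt q/2=O(1)$.
\end{itemize}
With steered probability at least $\frac12$, therefore,
$\omega(X_t(u)-\frac12)\ge r/(300D)-O(\sqrt r)\ge r/(400D)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T-diff}}

Generate the roundings from independent uniform random variables, one for
each edge and round. Let $\sigma$ be the first round with the property in
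Lemma~\ref{L-seeds}. It exists with high probability. Whether a round $s$
has the property is determined by $X_{s-1}$. So, conditioned on $\sigma$ and
$X_{\sigma-1}$, the variables of round $\sigma$ and of later rounds are
still independent and uniform.

A ball of radius $6r^2$ contains $O(r^2)$ nodes. We can therefore pick at
least $n/r^6$ endpoints of live edges whose pairwise distances exceed
$6r^2$. Given $X_{\sigma-1}$, the load $X_t(u)$ depends only on the
variables of edges in the ball of radius $3r^2$ around $u$. The loads of the
chosen nodes in round $t$ are thus conditionally independent. By
Lemma~\ref{L-steer}, the probability that all of them are within $r/(400D)$
of $\frac12$ is at most $\exp(-\sqrt n/(2r^6))$, which tends to $0$. Since
the average load is $\frac12$, with high probability
$\disc(X_t)\ge r/(400D)$. \qed

\section{Concluding remarks and open problems}\label{sec:concl}

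Random rounding costs order $(\log n)^{1/3}$ tokens in the worst case, under
matchings and under diffusion of bounded degree alike. The two models differ
in what happens afterwards. Matchings eventually repair the damage, while
diffusion can keep renewing it.

The upper bound has several immediate extensions. The deviation is
$O(q^{2/3}(\log nT)^{1/3}+q)$ in all of the first $T$ rounds at once, with
high probability, by a union bound. The schedule may be random, provided it
is independent of the rounding coins. Tokens may also arrive and depart
between rounds, provided the exact process receives the same changes, since
these cancel in Lemma~\ref{L-error}.

Theorem~\ref{T-diff} concerns independent rounding without memory. It does
not limit protocols that remember their past errors and compensate for them.
Some of those achieve a discrepancy that depends only on the degree
\cite{ABS12}.

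We have not determined how the final discrepancy of diffusion depends on
$\Delta$. For $D=2\Delta$, is the factor $\Delta^{2/3}$ in our bound needed,
and is it needed on regular graphs? Nor do we know which networks behave
like $G_N$. Our steering argument uses several spare edges at each node of
the spine, and it says nothing about a plain cycle or a square grid. Is the
long-run discrepancy on the two-dimensional torus of order
$(\log n)^{1/4}$, as Theorem~\ref{T-torus} might suggest?

Finally, our constants are far from sharp. It would be interesting to know
whether the worst-case deviation for matchings is asymptotic to
$c(\ln n)^{1/3}$, and if so to find $c$.

\end{document}
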